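\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mt}{\mathrm t}
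\newcommand{\Cob}{\mathbf{Cob}}
\DeclareMathOperator{\cob}{Cob}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\SkFun}{\underline{Sk}}
\DeclareMathOperator{\SkCat}{SkCat}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\sVect}{sVect}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\title{WRT at the boundary of Crane--Yetter\\ for local systems of modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha\"ioun proved that the Witten--Reshetikhin--Turaev theory of a modular category, semisimple or not, is a boundary condition for the once-extended Crane--Yetter theory. We prove this for an arbitrary local system of modular categories. The symmetries involved may be anomalous, and they include one-form symmetries and time reversal, so the manifolds need not be orientable.

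In the non-semisimple case the boundary condition was defined only on cobordisms with incoming boundary in every component. We determine exactly which holonomy groups allow this restriction to be dropped. For small quantum $\mathfrak{sl}_2$ they are the subgroups of $SL_2(\C)$ containing an element of trace other than $\pm2$. We also give a necessary and sufficient condition for the anomaly of the boundary theory to be trivial.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $\cA$ be a modular category, not necessarily semisimple. Following ideas of Walker \cite{Wal}, Freed--Teleman and Jordan--Reutter--Walker, Ha\"ioun \cite{Hai} showed that the skein theory of $\cA$ is an invertible once-extended 4-TQFT and that the empty skein is a boundary condition for it. He identified this boundary condition with the Witten--Reshetikhin--Turaev (WRT) theory \cite{Tur}, or with its non-semisimple version \cite{DGGPR}. His theorem concerns oriented manifolds with no further structure. In this paper the category is allowed to vary over the manifold, and we prove:
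\begin{quote}\it\centering
WRT is a boundary condition for Crane--Yetter with any local coefficients.
\end{quote}
There are three things to settle. The first is:
\begin{quote}\it\centering
How does one evaluate a 4-cobordism on which the local system is not trivial?
\end{quote}
In Section \ref{sec:bulk} we do this by moving a hypersurface across the cobordism in small steps. Next, when $\cA$ is not semisimple the empty skein is not admissible, and the boundary condition of \cite{Hai} is only partially defined. Holonomy changes this, so we ask:
\begin{quote}\it\centering
For which holonomy groups can an admissible skein replace the empty one?
\end{quote}
Section \ref{sec:boundary} gives a complete answer. The result is a projective TQFT, described in Section \ref{sec:WRT}, and the last question is:
\begin{quote}\it\centering
When does it come from a linear TQFT?
\end{quote}
This is answered in Section \ref{sec:projective}.

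\subsection{Context}
\paragraph{Symmetries and anomalies}
Turaev and Virelizier \cite{TV} construct a 3-TQFT for oriented manifolds with a $G$-bundle from a $G$-crossed extension of a semisimple modular category. An action of $G$ need not come from such an extension, as there is an obstruction in $H^4(G;\Bbbk^\times)$ \cite{ENO}. In physics an obstructed symmetry is realized on the boundary of a 4-dimensional theory. For unitary semisimple categories this picture was developed by Barkeshli, Bonderson, Cheng, Jian and Walker \cite{BBCJW}, who include time reversal, and by Bulmash and Barkeshli \cite{BB}. The idea of twisting skeins by the symmetry, and of reading the anomaly on closed 4-manifolds, is taken from these works. Yetter \cite{Yet} had earlier twisted the Crane--Yetter state sum by a 2-dimensional homology class.

\paragraph{The non-semisimple case}
The small quantum group carries an action of a complex Lie group \cite{AG,DEN}, so its TQFT should couple to flat connections \cite{CDGG}. Kinnear \cite{Kin} proves an invertibility theorem which, under the cobordism hypothesis, gives a framed version of the theory of \cite{CGHP} over the character stack. The oriented theory is conjectural there and the boundary theory is left open. A non-compact theory of Turaev--Viro type with flat connections is constructed in \cite{CGHP2} from a graded spherical category.

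\paragraph{Non-compactness}
In the theories of \cite{CGP,BCGP}, a closed 3-manifold is admissible if it contains a projective strand or if its abelian flat connection is generic. This is the model for our notion of generic holonomy. Its relation to the nilpotent cone is suggested by the physical picture of \cite{CDGG}.

\subsection{Results}
A \emph{background} is a connected space $X$ with a map to the classifying space of the 2-group of symmetries of $\cA$, see Definition \ref{def:background}. Symmetries are required to preserve the modified trace. This is automatic for those preserving the braiding, and it is necessary for those reversing it (Lemma \ref{lem:symmetry} and Remark \ref{rem:necessary}). We assume nothing else about $X$. The setting of \cite{Hai} is the case where $X$ is a point.

\paragraph{Crane--Yetter with local coefficients}
\begin{introthm}[Theorem \ref{thm:bulk} and Proposition \ref{prop:invertible}]
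For every background $X$, skein theory with local coefficients extends uniquely to a once-extended 4-TQFT
\[\cS_X:\Cob^X_{2+1+1}\to\Bimod^{hop}\]
which agrees with that of \cite{Hai} wherever the local system is trivialized. It is invertible, and its partition function is a character $\alpha_X:\Omega_4^X\to\Bbbk^\times$ of the bordism group.
\end{introthm}

\paragraph{The boundary condition and its domain}
Let $\cI\subseteq\cA$ be the ideal of projective objects. To a symmetry $g$ we attach the twisted coend $L_g=\int^{Q\in\cI}g(Q)\otimes Q^*$. A group of symmetries is \emph{generic} if it has elements $g_1,\dots,g_n$ such that $L_{g_1}\otimes\dots\otimes L_{g_n}$ is projective.

\begin{introthm}[Theorems \ref{thm:boundary}, \ref{thm:sharp} and \ref{thm:WRT}]
The empty skein defines a boundary condition $\cR_X$ to $\cS_X$ on those 3-cobordisms in which every component has incoming boundary or generic holonomy group. It is a projective TQFT, and for constant maps to $X$ it recovers the WRT and DGGPR theories.

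No weaker condition on the holonomy group suffices: the boundary condition extends to a handlebody $U:\emptyset\to\partial U$ if and only if the holonomy group of $U$ is generic.
\end{introthm}

For $\cA=\Rep u_q(\mathfrak g)$, a group fixing no non-zero nilpotent element of $\mathfrak g$ is generic, and for $\mathfrak{sl}_2$ the converse holds (Corollary \ref{cor:quantum}). In particular the boundary condition is defined on closed hyperbolic 3-manifolds with their holonomy and no embedded graph.

\paragraph{Trivializing the anomaly}
\begin{introthm}[Theorem \ref{thm:resolution} and Corollary \ref{cor:resolution}]
The anomaly of $\cR_X$ can be trivialized, giving a TQFT valued in super vector spaces, if and only if $\alpha_X$ is $1$ or $(-1)^\chi$. For an oriented background, $\alpha_X$ is the usual signature term times a class $\omega\in H^4(X;\Bbbk^\times)$, and the anomaly reduces to that of WRT if and only if $\omega=1$.
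\end{introthm}

The class $\omega$ is non-trivial already for $SU(2)$ at level $1$ with its one-form symmetry (Example \ref{ex:semion}). So the twisted bulk cannot be dispensed with.

\subsection{Future directions}
Like \cite{Hai}, we work with once-extended theories, and we say nothing about points and circles. We expect $\omega$ to be closely related to the obstruction of \cite{ENO}, and $\cR_X$ to reproduce the theories of \cite{TV,BCGP} in the appropriate backgrounds. We do not prove these comparisons. We also expect the criterion by nilpotent elements to be necessary for every $\mathfrak g$, but we prove this only for $\mathfrak{sl}_2$.

\section{Background}
\subsection{The untwisted theory}\label{ssec:untwisted}
The field $\Bbbk$ is algebraically closed, $\cA$ is a finite ribbon tensor category with non-degenerate braiding, and $\cI$ is its ideal of projectives. We follow \cite[Sec.~2 and Def.~5.1]{Hai} for cobordism bicategories and boundary conditions. The bicategory $\Bimod$ consists of small linear categories, profunctors composed by coends, and natural transformations, and $hop$ reverses 1-morphisms. A 3-cobordism is \textbf{non-compact} if each of its components has incoming boundary. We use the following results.
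\begin{itemize}
\item[(H1)] \cite[Thms.~3.5 and 4.2]{Hai} Given a non-zero modified trace $\mt$ on $\cI$, admissible skein theory $\SkFun_\cI$ extends to a symmetric monoidal 2-functor $\cS_\cI:\Cob_{2+1+1}\to\Bimod^{hop}$. The 4-handle evaluates skeins in $S^3$ using $\mt$.
\item[(H2)] \cite[Prop.~4.3]{Hai} This theory is invertible. The trace can be normalized so that $\cS_\cI(S^4)=1$, and then $\cS_\cI(W)$ depends only on the source, the target and the signature of $W$.
\item[(H3)] \cite[Thms.~5.4, 6.6, 6.7 and 7.4]{Hai} The empty skein is a boundary condition $\cR_\cI$ on non-compact cobordisms, and on all cobordisms if $\cA$ is semisimple. Evaluating $\cS_\cI$ on bounding manifolds trivializes $\SkFun_\cI$ over the category $\widetilde{\cob}_{2+1}$ of surfaces with a Lagrangian and cobordisms with an integer. This turns $\cR_\cI$ into the WRT or DGGPR theory.
\end{itemize}
We fix a trace $\mt$ normalized as in (H2) and write $\kappa=\cS_\cI(\C P^2)$.

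\subsection{Local systems of modular categories}
Let $\cA^{rev}$ be the pivotal category $\cA$ with the inverse braiding and twist. A \textbf{symmetry} of sign $+$ is a ribbon equivalence $\cA\to\cA$ preserving $\mt$. A symmetry of sign $-$ is a ribbon equivalence $\cA\to\cA^{rev}$ preserving $\mt$. With monoidal natural isomorphisms, symmetries form a 2-group $\Aut^\pm(\cA)$, and those of sign $+$ form $\Aut^+(\cA)$.

\begin{definition}\label{def:background}
A \textbf{background} is a connected pointed CW complex $X$ with a pointed map $X\to B\Aut^\pm(\cA)$. The sign defines a double cover $\widetilde X\to X$. The background is \textbf{oriented} if it is given by a map to $B\Aut^+(\cA)$.

An \textbf{$X$-manifold} is a smooth manifold $M$ with a map to $X$ and an identification of its orientation cover with the pull-back of $\widetilde X$. We write $\overline M$ for $M$ with the opposite identification. The \textbf{holonomy group} of a connected $X$-manifold is the image of $\pi_1(M)$ in $\pi_0\Aut^\pm(\cA)$, defined up to conjugation.
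\end{definition}

\begin{example}
An action of a discrete group $G$ by ribbon autoequivalences gives $X=BG$. A group $A$ of monoidal automorphisms of $\id_\cA$, or one-form symmetry, gives $X=K(A,2)$. An action of $\Z/2$ with sign $-$, such as the flip of $\mathcal B\boxtimes\mathcal B^{rev}$, gives $X=\R P^\infty$, and then $X$-manifolds are unoriented manifolds. The universal example is $X=B\Aut^\pm(\cA)$.
\end{example}

A cooriented hypersurface in an $X$-manifold is an $X$-manifold. The symmetric monoidal bicategory $\Cob^X_{2+1+1}$ is defined like $\Cob_{2+1+1}$, with maps to $X$ constant along collars, and with 2-morphisms taken up to diffeomorphism and homotopy relative to the boundary; compare \cite{SW}. In $\Cob^X_{2+1+\varepsilon}$ the 2-morphisms are \textbf{cylinders}, that is, mapping cylinders of diffeomorphisms equipped with an $X$-structure, up to isotopy and homotopy. The bordism groups of closed $X$-manifolds are denoted $\Omega^X_n$.

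A background is a flat bundle of pivotal categories on $X$. For a manifold or graph $Y$ mapping to $X$, let $\cA(Y)$ be the category of flat sections over $Y$. Such a section consists of an object of the fibre at each point, with transport isomorphisms along paths that are compatible with concatenation and homotopy. We use three standard properties.
\begin{itemize}
\item[(L1)] Sections pull back and glue, so they form a stack on $Y$. A homotopy of the map to $X$ induces an equivalence of stacks.
\item[(L2)] Restriction to a subcomplex which is a deformation retract is an equivalence, and is surjective on objects.
\item[(L3)] An orientation of an $X$-manifold makes the fibres ribbon categories, and the opposite orientation reverses them. A \textbf{trivialization} is an orientation together with a ribbon equivalence to the constant stack with fibre $\cA$. A contractible $X$-manifold has trivializations, and up to isomorphism any two differ by a symmetry.
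\end{itemize}
All our constructions are natural for equivalences of stacks. We may therefore homotope maps to be constant along any collar that we introduce.

\section{Skein theory with local coefficients}\label{sec:skein}
Ribbon graphs are oriented surfaces made of bands and coupons, as in \cite{Tur}. This notion does not use an orientation of the ambient manifold. We think of bands as edges and of coupons as vertices, and we put a vertex on each closed loop.

\begin{definition}
A \textbf{labeling} of an $X$-surface is a finite set of signed points, each with a non-zero tangent vector and a projective object of the fibre. Let $M$ be a compact 3-dimensional $X$-manifold and $x$ a labeling of $\partial M$. A \textbf{coloring} of a ribbon graph in $M$ assigns a projective object of $\cA(e)$ to each edge $e$, matching $x$ on the boundary. To each vertex $v$ it assigns a morphism in $\cA(v)$ between the tensor products of the adjacent colors. Labelings and graphs are \textbf{admissible} if they meet every component.

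By (L2), colorings can be transported along isotopies, uniquely up to isomorphism. The \textbf{skein module} $\Sk_X(M;x)$ is spanned by admissible colored graphs, modulo isotopies and isomorphisms of colorings relative to the boundary, and modulo skein relations. A skein relation is a linear combination of graphs which agree outside an embedded cube, meet its boundary, and whose Reshetikhin--Turaev evaluation in a trivialization of the cube is zero.
\end{definition}

Ribbon equivalences commute with the evaluation. Reflecting the cube in the plane of the blackboard changes all crossings, which has the same effect as replacing $\cA$ by $\cA^{rev}$. Hence the relations do not depend on the trivialization. A trivialization of $M$, when there is one, identifies $\Sk_X(M;x)$ with the admissible skein module of \cite{Hai}.

The skein category $\SkCat_X(F)$ of a compact $X$-surface has admissible labelings as objects and skeins in $F\times[0,1]$ as morphisms. A cobordism $M:\Sigma\to\Sigma'$ gives a profunctor $\SkFun_X(M)=\Sk_X(M;-,-)$ from $\SkCat_X(\Sigma')$ to $\SkCat_X(\Sigma)$.

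For constant coefficients the next lemma is due to Walker \cite{Wal} and, for admissible skeins, to \cite{BH,RST}. The argument only moves graphs by isotopies, so it carries over.

\begin{lemma}\label{lem:excision}
Let $F\subseteq M$ be a cooriented, properly embedded compact surface avoiding a labeling $x$, and let $M_F$ be $M$ cut along $F$. Then gluing is an isomorphism
\[\int^{y\in\SkCat_X(F)}\Sk_X(M_F;x,y,y)\longrightarrow\Sk_X(M;x).\]
\end{lemma}
\begin{proof}
The map is well defined because the coend relations are isotopies. We construct an inverse. Call a graph \emph{good} if it is transverse to $F$, has no vertex on $F$ and meets every component of $F$. Cutting a good graph $T$ gives a class $c(T)$ in the coend.

Suppose that two good graphs differ by an isotopy supported in a small ball, and that they meet every component of $F$ outside this ball. There is a parallel copy of $F$ avoiding the ball for which both are good. By the coend relation we may cut along this copy instead, so the two classes agree. Since isotopies decompose into such moves, $c$ is invariant under isotopies which are stationary near one intersection point with each component of $F$.

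Now let $T$ be any admissible graph. Choose a system $\gamma$ of disjoint arcs starting on $T$, one for each component of $F$ and crossing it. Pulling thin fingers of $T$ along $\gamma$ gives, after a small perturbation, a good graph $T^\gamma$. If $\gamma$ and $\gamma'$ are disjoint, the previous paragraph gives $c(T^\gamma)=c(T^{\gamma\cup\gamma'})=c(T^{\gamma'})$. Any two systems are disjoint from a third. So $c(T):=c(T^\gamma)$ is well defined, and it extends the definition for good graphs.

Given an isotopy supported in a small ball, we can choose $\gamma$ away from the ball. Hence $c$ is an isotopy invariant. A skein relation can be shrunk by an isotopy into a ball avoiding $F$ and $\gamma$, where it is a relation in $M_F$. Thus $c$ descends to the skein module, and it is inverse to gluing.
\end{proof}

\begin{proposition}
These assignments form a symmetric monoidal 2-functor
\[\SkFun_X:\Cob^X_{2+1+\varepsilon}\to\Bimod^{hop}.\]
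\end{proposition}
\begin{proof}
A cylinder acts by transporting colored graphs from one end to the other. The composition isomorphisms are those of Lemma \ref{lem:excision}, identities go to Hom profunctors by definition, and the monoidal structure is disjoint union of graphs. As in \cite[Thm.~3.5]{Hai}, the two sides of each coherence condition send a colored graph to isotopic colored graphs.
\end{proof}

\section{Extended Crane--Yetter with local coefficients}\label{sec:bulk}
\subsection{Symmetries of the untwisted theory}
\begin{lemma}\label{lem:symmetry}
Every ribbon equivalence $\cA\to\cA$ preserves $\mt$. A ribbon equivalence $\cA\to\cA^{rev}$ preserves $\mt$ if and only if $\kappa^2=1$. Recoloring skeins by a symmetry, and reversing orientations if its sign is $-$, commutes with all the maps $\cS_\cI(W)$.
\end{lemma}
\begin{proof}
Recoloring by an equivalence $g$ of either kind transports $\cS_\cI$ to a second once-extended theory $\cS'$ extending $\SkFun_\cI$. The skein profunctors are invertible by (H2), so their automorphisms are scalars. Hence $\cS'$ and $\cS_\cI$ differ by a scalar $c_k$ on the standard $k$-handle. Cancellation of handles gives $c_kc_{k+1}=1$. With $c=c_4$ we obtain
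\[\cS'(W)=c^{\chi(W,M_-)}\,\cS_\cI(W)\qquad\text{for every } W:M_-\Rightarrow M_+.\]
By (H1), $c=1$ if and only if $g$ preserves $\mt$, and in that case $\cS'=\cS_\cI$.

For closed $W$, the scalar $\cS'(W)$ is $\cS_\cI(W)$ or $\cS_\cI(\overline W)$ according to the sign. Taking $W=S^4$ gives $c^2=1$. Taking $W=\C P^2$ gives $c^3\kappa=\kappa^{\pm1}$. So $c=1$ for the sign $+$, and $c=\kappa^{-2}$ for the sign $-$.
\end{proof}

\begin{remark}\label{rem:necessary}
If $X$ has a loop of sign $-$, then $\C P^2$ and $\overline{\C P^2}$ with constant maps are the same 2-morphism. So Theorem \ref{thm:bulk} would be false if we allowed equivalences that do not preserve $\mt$.
\end{remark}

\begin{lemma}\label{lem:trivialization}
Let $K:M_-\Rightarrow M_+$ be a 2-morphism of $\Cob^X_{2+1+1}$ which admits a trivialization. The map $\SkFun_X(M_-)\Rightarrow\SkFun_X(M_+)$ given by $\cS_\cI(K)$ does not depend on the trivialization.
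\end{lemma}
\begin{proof}
A handle decomposition writes $K$ as a vertical composite of cylinders and of standard handles whiskered by 3-cobordisms. The identification of twisted with untwisted skeins commutes with gluing, so it suffices to treat these pieces. On a cylinder the map is the transport of graphs, whatever the trivialization.

A handle is contractible, so by (L3) two trivializations differ by a symmetry and an isomorphism. The symmetry has no effect by Lemma \ref{lem:symmetry}. The isomorphism changes the identification of skein modules only by isomorphisms of the boundary labels, and $\cS_\cI(K)$ is natural in these.
\end{proof}

\subsection{The construction}
Let $Y$ be a 4-dimensional $X$-manifold, possibly non-compact and with boundary. Let $h:Y\to\R$ be a proper smooth function such that $0$ is a regular value of $h$ and of $h|_{\partial Y}$. Put $\cF=h+C^\infty_c(\Int Y)$. We call $\varphi\in\cF$ \textbf{regular} if $0$ is a regular value. This is stable under $C^1$-small perturbations supported in a fixed compact set. The hypersurfaces $N_\varphi=\varphi^{-1}(0)$ of regular functions are compact $X$-manifolds, all with the same boundary. We will identify their skein profunctors.

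Call a compact subset of $\Int Y$ \textbf{trivial} if it has a neighborhood admitting a trivialization. A \textbf{local move} is a pair $(\varphi,\psi)$ of regular functions such that $\supp(\psi-\varphi)$ is trivial. Given a local move, we make two choices:
\begin{itemize}
\item a trivial compact submanifold $C$ of codimension $0$, with $\supp(\psi-\varphi)\subseteq\Int C$ and $\partial C$ transverse to $N_\varphi$;
\item a smooth path $\varphi_t$ from $\varphi$ to $\psi$, stationary to infinite order at its ends and constant outside a compact subset of $\Int C$, such that $0$ is a regular value of $(y,t)\mapsto\varphi_t(y)$.
\end{itemize}
Such a path exists by transversality. Then
\[K=\{(y,t)\in C\times[0,1]:\varphi_t(y)=0\}\]
is a 2-morphism from $N_\varphi\cap C$ to $N_\psi\cap C$, and it inherits a trivialization from $C$. Whiskering $\cS_\cI(K)$ by the common part of $N_\varphi$ and $N_\psi$ outside $C$, and using Lemma \ref{lem:excision}, we get
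\[\tau_{\varphi,\psi}:\SkFun_X(N_\varphi)\Rightarrow\SkFun_X(N_\psi).\]

\begin{lemma}\label{lem:local}
The map $\tau_{\varphi,\psi}$ does not depend on the choices, and $\tau_{\varphi,\varphi}=\id$. If three regular functions $\varphi,\psi,\xi$ agree outside one trivial set, then $\tau_{\psi,\xi}\,\tau_{\varphi,\psi}=\tau_{\varphi,\xi}$.
\end{lemma}
\begin{proof}
The trivialization does not matter by Lemma \ref{lem:trivialization}. Two paths for the same $C$ are joined by a homotopy transverse to $0$. Its zero set is an oriented 5-manifold bounded by $K\cup\overline{K'}$. By Novikov additivity $K$ and $K'$ have the same signature, so $\cS_\cI(K)=\cS_\cI(K')$ by (H2).

Given two choices of $C$, take a third inside both and a path supported in it. Passing from the third choice to either of the others adds a product to $K$, and $\cS_\cI$ respects whiskering. This proves independence. The last two claims follow by using constant and concatenated paths.
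\end{proof}

\begin{proposition}\label{prop:descent}
Any two regular functions $\varphi,\psi\in\cF$ are joined by a chain of local moves. The composite $\tau_{\varphi,\psi}$ along the chain is an isomorphism and does not depend on the chain.
\end{proposition}
\begin{proof}
Fix a metric on $Y$ and a compact set $B\subseteq\Int Y$ whose interior contains all the supports under consideration. Choose $\delta>0$ so that compact subsets of $B$ of diameter at most $2\delta$ are trivial. Call a compact subset of $B$ \emph{small} if its diameter is at most $\delta$. The point of this definition is that
\begin{equation}\label{eq:two}
\text{the union of two small sets is trivial.}
\end{equation}
Indeed, either they meet and the union has diameter at most $2\delta$, or they have disjoint neighborhoods which can be trivialized separately.

\emph{Subdivision.} Suppose that $\psi-\varphi$ is supported in an open set $O\subseteq B$. Choose functions $\rho_1,\dots,\rho_r$ with small supports in $O$ whose sum $\rho$ equals $1$ near $\supp(\psi-\varphi)$. Put $s_j=\rho_1+\dots+\rho_j$, with $s_0=0$. For small $\epsilon$, the functions $\varphi+\epsilon s_j$ and $\psi+\epsilon s_j$ are regular. For almost every small $\epsilon$, so are the functions
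\[\varphi+s_j(\psi-\varphi)+\epsilon\rho .\]
This follows from Sard's theorem on the interior of $\{\rho=1\}$, while near any other point they coincide with $\varphi+\epsilon\rho$. These three families form a chain from $\varphi$ to $\psi$ whose steps have small supports in $O$. In particular chains exist.

\emph{Cycles.} Local moves give isomorphisms by Lemma \ref{lem:local}. It remains to show that the composite along a cycle $\varphi^0,\varphi^1,\dots,\varphi^m=\varphi^0$ is the identity. Subdividing each step within a trivializable neighborhood of its support does not change the composite, again by Lemma \ref{lem:local}. So we may assume that each $\varphi^{i+1}-\varphi^i$ has small support.

Choose $\rho_j,s_j,\rho$ as above, now with $\rho=1$ near the union of these supports, and consider the grid
\[\varphi^{i,j}=(1-s_j)\varphi^i+s_j\varphi^0+\epsilon\rho,\qquad 0\le i\le m,\quad 0\le j\le r.\]
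As before, all these functions are regular for almost every small $\epsilon$. The four corners of a square of the grid agree outside $\supp(\varphi^{i+1}-\varphi^i)\cup\supp\rho_{j+1}$. By \eqref{eq:two} and Lemma \ref{lem:local}, every square commutes. The three sides $i=0$, $i=m$ and $j=r$ are constant, equal to $\varphi^0+\epsilon\rho$. Hence the composite along the fourth side, which is the cycle $(\varphi^i+\epsilon\rho)_i$, is the identity.

For small $\epsilon$ the functions $\varphi^i+\epsilon s_j$ are regular too, and they form a second grid of commuting squares. It shows that the composite along $(\varphi^i)_i$ is conjugate to the composite along $(\varphi^i+\epsilon\rho)_i$.
\end{proof}

\begin{lemma}\label{lem:properties}
\begin{enumerate}
\item[(a)] Let $\varphi_t$ be a smooth path of regular functions, constant outside a compact subset of $\Int Y$. Then $\tau_{\varphi_0,\varphi_1}$ is the transport of graphs along the isotopy $N_{\varphi_t}$.
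\item[(b)] The map $\tau_{\varphi,\psi}$ depends only on the regions $\{\varphi\le0\}$ and $\{\psi\le0\}$. It can be computed in any neighborhood of the closure $Z$ of the set where $\varphi$ and $\psi$ have different signs, and then whiskered by the rest of $N_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut the path into short pieces. We may then assume that the path and all the functions $\varphi_0+s_j(\varphi_1-\varphi_0)$ lie in a convex set of regular functions. Join consecutive ones by segments. Each resulting $K$ is a cylinder and acts by transport. The broken path is homotopic to the given one through regular functions, so they give the same transport.

(b) Multiplying all functions, including $h$, by one positive function changes nothing in the construction. If two regular functions in $\cF$ have the same sign everywhere, their differentials are positively proportional on the common zero set. So the segment joining them consists of regular functions with that zero set, and $\tau$ is the identity by (a). This proves the first claim.

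Let $\rho$ be a cutoff function equal to $1$ near $Z$ and supported in the given neighborhood. Then $\varphi+\rho(\psi-\varphi)$ is regular and has the same sign as $\psi$ everywhere. It is joined to $\varphi$ by a chain supported in that neighborhood.
\end{proof}

Now let $W:M_-\Rightarrow M_+$ be a 2-morphism of $\Cob^X_{2+1+1}$, and set
\[Y=M_-\times(-\infty,0]\ \cup\ W\ \cup\ M_+\times[1,\infty).\]
Let $h$ be the vertical coordinate on the two ends and on the side collars, extended with values in $(0,1)$ on the rest of $W$. Choose $u\in C_c^\infty(\Int Y)$ with $0\le u\le1$. On $W$ we require that $u$ equal $1$ outside the side collars and depend only on the coordinate normal to the side inside them. Then $N_h=M_-$. The hypersurface $N_{h-u}$ is $M_+$ with its collar bent down to a graph, and we identify it with $M_+$ by vertical projection. Define
\[\cS_X(W)=\tau_{h,h-u}:\SkFun_X(M_-)\Rightarrow\SkFun_X(M_+).\]

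\begin{theorem}\label{thm:bulk}
There is a unique symmetric monoidal 2-functor $\cS_X:\Cob^X_{2+1+1}\to\Bimod^{hop}$ which extends $\SkFun_X$ and agrees with $\cS_\cI$ on trivialized 4-cobordisms.
\end{theorem}
\begin{proof}
Uniqueness holds because handles can be trivialized. By Lemma \ref{lem:properties}, $\cS_X(W)$ does not depend on $h$ or $u$. The construction is natural for diffeomorphisms and equivalences of stacks, and the collars used to smooth $Y$ are unique up to isotopy. So $\cS_X(W)$ depends only on the 2-morphism $W$. It agrees with $\SkFun_X$ on cylinders by Lemma \ref{lem:properties}(a).

If $W$ is trivialized, then $(h,h-u)$ is itself a local move. Take the path $h-\beta(t)u$, where $\beta$ goes from $0$ to $1$ with $\beta'>0$ on $(0,1)$. The manifold $K$ projects diffeomorphically onto $W$ away from the collars and is a product over them. So $\cS_X(W)=\cS_\cI(W)$.

All structure cells are those of $\SkFun_X$. It remains to check that the new 2-morphisms respect the two compositions and disjoint union.

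For a vertical composite $W'\circ W$, let $h$ run from $0$ to $2$, with the middle 3-manifold at level $1$. Proposition \ref{prop:descent} gives $\tau_{h,h-2u}=\tau_{h-u,h-2u}\,\tau_{h,h-u}$. By Lemma \ref{lem:properties}(b) these three maps are $\cS_X(W'\circ W)$, $\cS_X(W')$ and $\cS_X(W)$. For the second one we use the vertical shear of the side collar which straightens $N_{h-u}$.

For a horizontal composite of $W_1$ and $W_2$, take $h$ and $u$ for the composite and cutoffs $u_1,u_2$ for the pieces. Consider the sequence
\[h,\qquad h-u_1,\qquad h-u_1-u_2,\qquad h-u.\]
By Lemma \ref{lem:properties}(b), the first two steps give $\cS_X(W_1)$ and $\cS_X(W_2)$, each whiskered by the other piece. The last step is a vertical isotopy in the common collar, so by Lemma \ref{lem:properties}(a) it is the identification by vertical projection. Disjoint union is the same argument with no common collar.
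\end{proof}

\subsection{Properties}
\begin{proposition}\label{prop:invertible}
The theory $\cS_X$ sends 2-morphisms to isomorphisms, 1-morphisms to equivalences, and surfaces to objects equivalent to the unit. The map $\cS_X(W)$ depends only on the $X$-bordism class of $W$ relative to its boundary. In particular closed 4-manifolds define a character $\alpha_X:\Omega^X_4\to\Bbbk^\times$, and for $W,W':M_-\Rightarrow M_+$ we have
\begin{equation}\label{eq:change}
\cS_X(W')=\alpha_X(W'\cup\overline W)\,\cS_X(W).
\end{equation}
\end{proposition}
\begin{proof}
The maps $\tau$ are isomorphisms. For a 3-cobordism $M$, the manifold $M\times[0,1]$ gives 2-morphisms from $\overline M\circ M$ and $M\circ\overline M$ to identities. So $\SkFun_X(M)$ is an equivalence. Applied to a bent cylinder, this shows that $\SkCat_X(\Sigma)\otimes\SkCat_X(\overline\Sigma)$ has presheaf category $\Vect$. The object $\Bbbk$ is then a retract of $c\boxtimes d$, where $c$ and $d$ are finite sums of representable presheaves on the two factors. Hence $c$ is a generator and $\End(c)\otimes\End(d)$ is a matrix algebra. Thus $\End(c)$ is finite-dimensional and simple, so it is a matrix algebra, and $\SkCat_X(\Sigma)$ is equivalent to the unit in $\Bimod$.

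A relative bordism is a sequence of 5-dimensional handle attachments in the interior. Each one replaces $K=S^{k-1}\times\D^{5-k}$ by $K'=\D^k\times S^{4-k}$. A trivialization of the handle trivializes $K$ and $K'$ compatibly. Both have signature $0$, so $\cS_X(K)=\cS_X(K')$ as 2-morphisms $\emptyset\Rightarrow\partial K$. Writing $W=W_0\circ(\id_{M_-}\sqcup K)$ shows that $\cS_X(W)$ is unchanged. Finally, $W'$ is bordant to $W\sqcup(W'\cup\overline W)$, which gives \eqref{eq:change}.
\end{proof}

If $X$ is oriented then $\Omega^X_4=\Z\oplus H_4(X;\Z)$. Hence there is a unique class $\omega\in H^4(X;\Bbbk^\times)$ such that, for every closed $f:W\to X$,
\begin{equation}\label{eq:omega}
\alpha_X(W)=\kappa^{\sigma(W)}\,\langle\omega,f_*[W]\rangle.
\end{equation}

\section{The regular boundary condition and its domain}\label{sec:boundary}
\subsection{Admissible skeins that act as the empty skein}
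A \textbf{handlebody} is a 3-ball with 1-handles, not necessarily orientable, equipped with an $X$-structure. Let $U$ be one, fix $p\in\partial U$ on the ball, and trivialize the ball. The 1-handles then have holonomies $g_1,\dots,g_n$. For $Q\in\cI$, let $\Sk_X(U;Q)$ be the skein module with one strand colored by $Q$ entering at $p$. For $f:Q\to\unit$, let $\iota(f)\in\Sk_X(U;Q)$ be the short strand which ends, inside the collar of $\partial U$, at a vertex colored by $f$.

\begin{definition}
A \textbf{vacuum} of $U$ is a skein $e\in\Sk_X(U;\emptyset)$ such that $\iota(f)\sqcup e=\iota(f)$ for all $Q\in\cI$ and all $f:Q\to\unit$. Here $e$ is pushed off the collar.
\end{definition}

\begin{lemma}\label{lem:absorb}
Let $N$ be a connected compact 3-dimensional $X$-manifold, and let $U\subseteq\Int N$ be a handlebody with a vacuum $e$. Then $T\sqcup e=T$ in the skein module of $N$ for every non-empty colored graph $T\subseteq N\setminus U$. The image $e_N\in\Sk_X(N;\emptyset)$ of $e$ does not depend on $U$ or $e$.
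\end{lemma}
\begin{proof}
Since $\partial U$ is connected, so is $N\setminus U$. Pull a finger from an edge of $T$ through this complement until it enters $U$ at $p$. After its two strands are fused, the tip of the finger is $\iota(\mathrm{ev}_P)$ for a projective object $P$. The equation defining $e$ now gives $T\sqcup e=T$.

Let $(U',e')$ be a second choice. Handlebodies are regular neighborhoods of graphs, so we can move $(U',e')$ by an isotopy until $U'$ is disjoint from $U$. Then $e=e\sqcup e'=e'$ by the first part.
\end{proof}

\begin{definition}
For a symmetry $g$, put
\[L_g=\int^{Q\in\cI}g(Q)\otimes Q^*.\]
This coend exists in $\cA$, since $\cI$ has an additive generator. A subgroup of $\pi_0\Aut^\pm(\cA)$ is \textbf{generic} if it contains elements $g_1,\dots,g_n$, with $n\geq0$, such that $L_{g_1}\otimes\dots\otimes L_{g_n}$ is projective.
\end{definition}

A group containing a generic subgroup is generic. The notion is invariant under conjugation because $k(L_g)\simeq L_{kgk^{-1}}$.

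\begin{proposition}\label{prop:vacuum}
For a handlebody $U$ with holonomies $g_1,\dots,g_n$, the following are equivalent:
\begin{enumerate}
\item $U$ has a vacuum;
\item $L=L_{g_1}\otimes\dots\otimes L_{g_n}$ is projective;
\item the holonomy group of $U$ is generic.
\end{enumerate}
\end{proposition}
\begin{proof}
Cut $U$ along one disk in each 1-handle. The skein category of a disk is equivalent to $\cI$, and the skein module of a ball with a non-empty labeling is the corresponding Hom space. So Lemma \ref{lem:excision} gives, naturally in $Q\in\cI$,
\[\Sk_X(U;Q)\simeq\int^{Q_1,\dots,Q_n\in\cI}\Hom\Big(Q,\bigotimes_i g_i(Q_i)\otimes Q_i^*\Big)\simeq\Hom(Q,L).\]
The second isomorphism holds because $\Hom(Q,-)$ and the tensor product are exact.

The functor $V\mapsto\Hom(-,V)|_\cI$ is fully faithful on $\cA$. Hence $\iota$ is composition with a morphism $\eta:\unit\to L$. Likewise, for $e\in\Sk_X(U;\emptyset)$, the map $f\mapsto\iota(f)\sqcup e$ is composition with a morphism $\hat e:\unit\to L$. By definition, $e$ is a vacuum if and only if $\hat e=\eta$.

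Suppose that $e$ is obtained from $y\in\Sk_X(U;P)\simeq\Hom(P,L)$ by capping the incoming strand with a vertex $j:\unit\to P$. Merging the vertices $f$ and $j$ shows that $\hat e=y\circ j$. Every admissible closed graph has this form, as one sees by pulling a finger to $p$. Taking direct sums, so does every linear combination. Therefore
\begin{equation}\label{eq:factor}
U\text{ has a vacuum}\iff\eta\text{ factors through a projective object.}
\end{equation}
In particular (2) implies (1).

For the converse, write $U=S\times[0,1]$, where $S$ is a disk with possibly twisted bands and $p\in\partial S\times[0,1]$. Stacking two skeins and fusing their incoming strands gives natural maps
\[\Hom(Q,L)\otimes\Hom(Q',L)\to\Hom(Q\otimes Q',L),\]
which send $y\otimes\iota(f)$ to $y\circ(\id_Q\otimes f)$. Since $L$ is a cokernel of projectives and the tensor product is exact, they come from a morphism $m:L\otimes L\to L$. Taking $y$ and $f$ to be epimorphisms shows that $m\circ(\id_L\otimes\eta)=\id_L$. If $\eta$ factors through a projective $P$, then $L$ is a retract of $L\otimes P$, so it is projective. By \eqref{eq:factor}, (1) implies (2).

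Clearly (2) implies (3). If (3) holds, we can embed in $\Int U$ a wedge of circles whose holonomies satisfy (2). A regular neighborhood of it has a vacuum, and by Lemma \ref{lem:absorb} this is a vacuum of $U$.
\end{proof}

The last paragraph applies to any connected compact 3-manifold $N$ with generic holonomy group. By Lemma \ref{lem:absorb}, such an $N$ carries a canonical skein $e_N\in\Sk_X(N;\emptyset)$.

\subsection{The boundary condition}
Let $\Cob^{X,gen}_{2+1+\varepsilon}\subseteq\Cob^X_{2+1+\varepsilon}$ be the locally full sub-bicategory with all objects, and with those 3-cobordisms in which every component has incoming boundary or generic holonomy group. This class is closed under composition. Indeed, a component of a composite with no incoming boundary contains a component of one of the factors with no incoming boundary, and therefore has generic holonomy group.

For a surface $\Sigma$, let $\cR_X(\Sigma)$ be the presheaf $x\mapsto\Sk_X(\Sigma\times[0,1];x,\emptyset)$ on $\SkCat_X(\Sigma)$. For $M:\Sigma\to\Sigma'$, Lemma \ref{lem:excision} identifies $\SkFun_X(M)\circ\cR_X(\Sigma')$ with $\Sk_X(M;-,\emptyset)$. Suppose that $M$ lies in $\Cob^{X,gen}_{2+1+\varepsilon}$. Let $e(M)$ be the union of the skeins $e_N$ over the components $N$ of $M$ with no incoming boundary. We define
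\[\cR_X(M):\Sk_X(\Sigma\times[0,1];x,\emptyset)\to\Sk_X(M;x,\emptyset),\qquad T\mapsto T\sqcup e(M),\]
where $T$ is placed in the incoming collar. On non-compact cobordisms this is extension by the empty skein, as in \cite{Hai}.

\begin{theorem}\label{thm:boundary}
These maps form a boundary condition $\cR_X:\Triv\Rightarrow\SkFun_X$ on $\Cob^{X,gen}_{2+1+\varepsilon}$.
\end{theorem}
\begin{proof}
The skein $T\sqcup e(M)$ is admissible, and the formula is natural in $x$. It respects identities and disjoint unions. A cylinder preserves the collars and carries vacua to vacua, so it commutes with $\cR_X$ by the uniqueness in Lemma \ref{lem:absorb}.

Let $M$ and $M'$ be composable. Under excision, the pasting of $\cR_X(M)$ and $\cR_X(M')$ sends $T$ to $T\sqcup e(M)\sqcup e(M')$. The vacua here lie in disjoint handlebodies away from $T$. In a component of $M'\circ M$ with incoming boundary, $T$ is non-empty and absorbs all of them by Lemma \ref{lem:absorb}. In a component $N$ without incoming boundary there is at least one vacuum. It absorbs the others and represents $e_N$. So the result is $T\sqcup e(M'\circ M)$, as required.
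\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\cR$ be a boundary condition on a symmetric monoidal, locally full sub-bicategory of $\Cob^X_{2+1+\varepsilon}$ containing the non-compact cobordisms, and suppose that it agrees with $\cR_X$ on these. If $\cR$ is defined on a handlebody $U:\emptyset\to\partial U$, then the holonomy group of $U$ is generic. If $\cR$ is defined on $\Cob^{X,gen}_{2+1+\varepsilon}$, then it agrees with $\cR_X$ there.
\end{theorem}
\begin{proof}
Put $\Sigma=\partial U$ and $e=\cR(U)(1)\in\Sk_X(U;\emptyset)$. Compose $U\sqcup\id_{\overline\Sigma}$ with the bent cylinder $\Sigma\sqcup\overline\Sigma\to\emptyset$. The result is $U$ with a collar attached, seen as a cobordism $\overline\Sigma\to\emptyset$. Both this composite and the bent cylinder are non-compact.

Evaluate the compatibility of $\cR$ with this composition on the short strand $\iota(f)\in\cR(\overline\Sigma)(Q)$. One side is $\iota(f)\sqcup e$ and the other is $\iota(f)$. So $e$ is a vacuum, and the holonomy group is generic by Proposition \ref{prop:vacuum}.

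A connected $N:\emptyset\to\Sigma'$ with generic holonomy group is the composite of a generic handlebody and a non-compact cobordism. Hence $\cR(N)(1)=e_N$, which proves the last claim.
\end{proof}

Taking $U$ to be a ball shows that the boundary condition extends to all cobordisms if and only if $\unit$ is projective, that is, if and only if $\cA$ is semisimple. Theorem \ref{thm:sharp} is a statement about conditions on the holonomy group. It does not exclude extensions to particular non-generic manifolds other than handlebodies.

\subsection{Recognizing generic groups}
Let $H=\Ext^{even}_\cA(\unit,\unit)$. Symmetries act on this graded commutative algebra. We say that $\cA$ has \textbf{finitely generated cohomology} if $H$ is a finitely generated algebra and every $\Ext^*_\cA(V,V')$ is a finitely generated $H$-module.

\begin{proposition}\label{prop:cohomology}
Suppose that $\cA$ has finitely generated cohomology. If the origin is the only closed point of $\Spec H$ fixed by a group of symmetries $\Gamma$, then $\Gamma$ is generic.
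\end{proposition}
\begin{proof}
For $V\in\cA$, the endofunctors $V^*\otimes-$ and $V\otimes-$ of $\cI$ are adjoint. The co-Yoneda lemma and the braiding give isomorphisms
\[g(V)\otimes L_g\simeq\int^Q g(V\otimes Q)\otimes Q^*\simeq\int^Q g(Q)\otimes(V^*\otimes Q)^*\simeq L_g\otimes V\simeq V\otimes L_g.\]
Their composite is natural in $V$ and is the identity for $V=\unit$. Applying it to the terms of a Yoneda extension representing $z\in H$ shows that $g(z)\otimes\id_{L_g}=z\otimes\id_{L_g}$ in $\Ext^*(L_g,L_g)$.

The ideal $J$ generated by all $g(z)-z$ with $g\in\Gamma$ defines the fixed locus, so $H/J$ is finite-dimensional. As $H$ is Noetherian, finitely many elements $g_1,\dots,g_n$ suffice to generate $J$. Put $L=L_{g_1}\otimes\dots\otimes L_{g_n}$. Any factor can be moved to the front by the braiding, so $J$ annihilates $\Ext^*(L,V)$ for every $V$. This finitely generated module is therefore finite-dimensional. There are finitely many simple objects, so $L$ has finite projective dimension. Projective objects of $\cA$ are injective, hence $L$ is projective.
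\end{proof}

Let $G$ be a simply connected simple complex group with Lie algebra $\mathfrak g$. Let $q$ be a root of unity of odd order $\ell$. We assume that $\ell$ exceeds the Coxeter number, is prime to the determinant of the Cartan matrix, and is prime to $3$ in type $G_2$. Then $\cA=\Rep u_q(\mathfrak g)$ is modular. The discrete group $G$ acts on it by ribbon autoequivalences, given by cotensor product with the fibres of $\mathcal O_q(G)$ over its central subalgebra $\mathcal O(G)$; see \cite{AG} and \cite[Sec.~2.3]{DEN}. The cohomology is finitely generated, and $H$ is $G$-equivariantly the algebra of functions on the nilpotent cone of $\mathfrak g$ \cite{GK,BNPP}.

\begin{corollary}\label{cor:quantum}
A subgroup $\Gamma\subseteq G$ which fixes no non-zero nilpotent element of $\mathfrak g$ is generic. For $G=SL_2(\C)$, a subgroup is generic if and only if it contains an element of trace other than $\pm2$.
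\end{corollary}
\begin{proof}
The first claim is Proposition \ref{prop:cohomology}. It gives one direction of the second, because an element of trace other than $\pm2$ fixes only a Cartan subalgebra.

Suppose that all traces are $\pm2$. By Kolchin's theorem applied to the adjoint representation, $\Gamma$ is conjugate into $\pm[B,B]$, where $B$ is the standard Borel subgroup. The element $-1$ acts trivially on $\cA$ \cite[Sec.~2.3]{DEN}, so it suffices to show that $[B,B]$ is not generic.

The fibres of the quotient $\mathcal O_q(B)$ define an action of $B$ on $\Rep u_q(\mathfrak b)$ for which the restriction functor $\res$ is equivariant. The algebra $u_q(\mathfrak b)$ is the path algebra of an oriented $\ell$-cycle modulo the paths of length $\ell$. Up to inner automorphisms, its automorphisms rotate the cycle and rescale the arrows, and only the product of the scaling factors matters. So the linear autoequivalences of $\Rep u_q(\mathfrak b)$ form, up to isomorphism, the abelian group $\Z/\ell\times\C^\times$. Hence $\res\circ g\simeq\res$ as linear functors for every $g\in[B,B]$.

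Together with the evaluation maps, this isomorphism gives a morphism $\res(L_g)\to\unit$. The coend $L_g$ may be taken over all of $\cA$ \cite[Prop.~5.1.7]{KL}, and this morphism is non-zero on the component $Q=\unit$. So $\unit$ is a direct summand of $\res(L_g)$, and hence of the restriction of any tensor product of such coends. Restriction preserves projectives and the trivial $u_q(\mathfrak b)$-module is not projective. So no such tensor product is projective.
\end{proof}

\section{WRT with local coefficients at the boundary of Crane--Yetter}\label{sec:WRT}
A \textbf{filling} of an $X$-surface $\Sigma$ is an $X$-cobordism $N:\emptyset\to\Sigma$. A filling of a cobordism $M$ between filled surfaces is a 2-morphism $W:M\circ N\Rightarrow N'$. As in \cite[Def.~6.2]{Hai}, pasting the boundary condition with the values of the bulk on fillings defines the \textbf{anomalous theory} $\cZ_X$. It is a symmetric monoidal functor to $\Vect$, defined on filled cobordisms with $M$ in $\Cob^{X,gen}_{2+1+\varepsilon}$.

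An $X$-manifold need not bound, so fillings see only part of the theory. All of it is recorded by the bicategory $\mathbb P\Vect$ of \cite[Def.~7.1]{Hai}. A symmetric monoidal 2-functor to $\mathbb P\Vect$, or projective TQFT, is the same as a boundary condition to an invertible categorified TQFT, called its anomaly.

\begin{theorem}\label{thm:WRT}
For every modular category $\cA$ and every background $X$, the boundary condition $\cR_X$ to $\cS_X$ is a projective TQFT
\[\cR_X:\Cob^{X,gen}_{2+1+\varepsilon}\to\mathbb P\Vect.\]
Its anomalous theory is given by
\[\cZ_X(\Sigma,N)\simeq\Sk_X(N;\emptyset),\qquad \cZ_X(M,W)(T)=\cS_X(W)\big(T\sqcup e(M)\big).\]
Replacing $W$ by $W'$ multiplies this map by $\alpha_X(W'\cup\overline W)$. On manifolds mapped to the base point of $X$, the theory $\cZ_X$ is the WRT theory if $\cA$ is semisimple, and the DGGPR theory otherwise.
\end{theorem}
\begin{proof}
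The first claim combines Theorem \ref{thm:boundary} with Proposition \ref{prop:invertible}. The state space is $\SkFun_X(N)\circ\cR_X(\Sigma)$, which is $\Sk_X(N;\emptyset)$ by Lemma \ref{lem:excision}. Under this identification, $\cR_X(M)$ whiskered by $N$ sends $T$ to $T\sqcup e(M)$. This gives the formula, and the dependence on $W$ is \eqref{eq:change}.

Manifolds mapped to the base point are trivialized, so $\cS_X$ is $\cS_\cI$ on them. Their holonomy group is trivial. By Proposition \ref{prop:vacuum} it is generic exactly when $\cA$ is semisimple, and in that case the vacuum is the empty skein, represented by any graph colored by $\unit$. So $\cR_X$ restricts to $\cR_\cI$, with the same domain, and (H3) applies.
\end{proof}

\begin{remark}
A closed connected $M$ with generic holonomy group receives a vector $e_M$ in the line $\Sk_X(M;\emptyset)$. In characteristic $0$ these vectors are not all zero. To see this, let $U$ be a generic handlebody and $\Sigma=\partial U$. The skein module of the double of $U$ is a line, spanned by a graph which can be moved off $U$. This graph absorbs $e_U$, so $e_U\neq0$ and the state space $\Sk_X(U;\emptyset)$ is non-zero. Both bent cylinders on $\Sigma$ lie in the domain of $\cR_X$. Hence $e_{\Sigma\times S^1}$ is a basis vector multiplied by the dimension of this state space.
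\end{remark}

\section{Resolving the projective TQFT}\label{sec:projective}
We compare the anomaly with a reference theory $\cS^0$. This is either $\Triv$, or, if $X$ is oriented, the theory $\cS_\cI$ of the underlying oriented manifolds. Its partition function $\alpha^0$ is $1$ or $\kappa^\sigma$ respectively. In both cases $\cS^0$ has the properties listed in Proposition \ref{prop:invertible}.

\begin{definition}
A \textbf{graded equivalence} from $\cS_X$ to $\cS^0$, over a sub-bicategory of $\Cob^X_{2+1+\varepsilon}$, consists of a homomorphism $p:\Omega_2^X\to\Z/2$ and a monoidal pseudo-natural equivalence between their restrictions. We require it to commute with the exchange of $\Sigma$ and $\Sigma'$ up to the sign $(-1)^{p(\Sigma)p(\Sigma')}$.
\end{definition}

Take $\cS^0=\Triv$. Composing $\cR_X$ with a graded equivalence, and placing the state space of $\Sigma$ in parity $p(\Sigma)$, gives a symmetric monoidal functor to $\sVect$. For $p=0$ this is a resolution of $\cR_X$ in the sense of \cite[Def.~7.1]{Hai} with no extra structure on cobordisms. Conversely, the anomaly part of such a resolution is a graded equivalence with $p=0$.

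The first implication below is an instance of the principle that invertible theories with super targets are determined by their partition functions, see \cite{FH}.

\begin{theorem}\label{thm:resolution}
The following are equivalent:
\begin{enumerate}
\item $\alpha_X=\alpha^0$ or $\alpha_X=(-1)^\chi\alpha^0$;
\item there is a graded equivalence from $\cS_X$ to $\cS^0$ over $\Cob^X_{2+1+\varepsilon}$;
\item there is one over the non-compact cobordisms.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The sign $(-1)^{\chi(W,M_-)}$ is multiplicative for both compositions, is invariant under bordism, and is trivial on cylinders. Multiplying $\cS_X$ by it if necessary, we may assume $\alpha_X=\alpha^0$.

Define a category $\cP$ as follows. Its objects are pairs $(\Sigma,a)$, where $a:\cS_X(\Sigma)\to\cS^0(\Sigma)$ is an equivalence. A morphism $(\Sigma,a)\to(\Sigma',a')$ is represented by a cobordism $M$ and an isomorphism
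\[b:a\circ\cS_X(M)\Rightarrow\cS^0(M)\circ a'.\]
By Proposition \ref{prop:invertible}, $a$ and $b$ always exist, and $b$ is unique up to a scalar. We identify $(M,b)$ with $(M',b')$ if there is $W:M\Rightarrow M'$ such that $\cS_X(W)$ and $\cS^0(W)$ intertwine $b$ and $b'$. By \eqref{eq:change} and the equality $\alpha_X=\alpha^0$, this holds for one $W$ if and only if it holds for all. So it is an equivalence relation, and $(M,b)\ne(M,\lambda b)$ for $\lambda\neq1$.

Gluing and disjoint union make $\cP$ a symmetric monoidal category. Its morphisms are invertible, because $\overline M\circ M$ and $M\circ\overline M$ are bordant to identities and $b$ can be rescaled. Its objects are invertible by means of bent cylinders. So $\cP$ is a Picard groupoid, with $\pi_0\cP=\Omega^X_2$ and $\Bbbk^\times\subseteq\pi_1\cP$.

Since $\Bbbk^\times$ is divisible, there is a retraction $r:\pi_1\cP\to\Bbbk^\times$. Applying $r$ to the self-symmetry of an object gives a homomorphism $\pi_0\cP\to\{\pm1\}$, which we write as $(-1)^p$, taking $p=0$ in characteristic $2$. By S\'inh's classification of Picard groupoids \cite{JO}, any pair of homomorphisms on $\pi_0$ and $\pi_1$ which respects self-symmetries is induced by a symmetric monoidal functor. So $(p,r)$ is induced by a functor $\Lambda$ from $\cP$ to super lines, and $\Lambda(M,\lambda b)=\lambda\Lambda(M,b)$.

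Choose an equivalence $a_\Sigma$ for each $\Sigma$ and put $\tilde a_\Sigma=\Lambda(\Sigma,a_\Sigma)^*\otimes a_\Sigma$. For a cobordism $M$, choose any $b$ and let $\tilde b_M$ be its tensor product with the inverse transpose of $\Lambda(M,b)$. This does not depend on $b$. It respects gluing because $\Lambda$ is a functor, and it respects cylinders by the definition of $\cP$.

For the monoidal structure, view an isomorphism $a_\Sigma\otimes a_{\Sigma'}\simeq a_{\Sigma\sqcup\Sigma'}$ as a morphism of $\cP$ over an identity cobordism, and normalize it in the same way. Before normalization, each coherence diagram commutes in $\cP$ up to a scalar. Its image under $\Lambda$ commutes up to the same scalar, so the normalized diagram commutes. The only remaining factor is the Koszul sign in the symmetry of super lines. This proves (2), and $(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Let $W$ be a 2-morphism between non-compact cobordisms. The graded equivalence identifies the sources and the targets of $\cS_X(W)$ and $\cS^0(W)$, so these maps differ by a scalar $s(W)$. This scalar is multiplicative for both compositions and equals $1$ on cylinders.

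For $k=1,2,3$, the standard $k$-handle is a 2-morphism between two non-compact cobordisms $S^{k-1}\times S^{3-k}\to\emptyset$. The handle is contractible and $X$ is connected, so any two $X$-structures on it are homotopic, possibly after a reflection. They therefore differ by whiskering and by cylinders, and $s$ takes a single value $s_k$ on them.

Let $M$ be the 3-ball, seen as a cobordism $S^2\to\emptyset$, and let $Y$ be a closed connected 4-dimensional $X$-manifold. Put $W=(M\times[0,1])\,\#\,Y$. By bordism invariance, $s(W)=\alpha_X(Y)/\alpha^0(Y)$. Decompose $W$ into handles of indices $1,2,3$, in this order. All intermediate 3-manifolds are then connected, so no attaching sphere of a 3-handle separates. Hence the complement of each attaching region is connected and contains $S^2$, and is a non-compact cobordism. So $s(W)$ is the product of the scalars $s_k$ over the handles.

Cancelling pairs of handles in $M\times[0,1]$ give $s_1s_2=s_2s_3=1$. Therefore
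\[\alpha_X(Y)/\alpha^0(Y)=s_2^{\,\chi(Y)-2}.\]
The null-bordant manifold $Y=S^2\times S^2$, with a constant map, gives $s_2^2=1$. This proves (1).
\end{proof}

\begin{corollary}\label{cor:resolution}
\begin{enumerate}
\item Let $X$ be oriented. The anomaly of $\cR_X$ is graded equivalent to the untwisted one if and only if the class $\omega$ of \eqref{eq:omega} is trivial. In that case the WRT or DGGPR theory extends to a symmetric monoidal functor to $\sVect$, defined on the cobordisms of $\Cob^{X,gen}_{2+1+\varepsilon}$ equipped with Lagrangians and integers. It takes values in $\Vect$ if $\Hom(H_2(X;\Z),\Z/2)=0$.
\item Let $X=\R P^\infty$ be given by an action of $\Z/2$ with sign $-$. The anomaly of $\cR_X$ can be trivialized, giving an unoriented TQFT valued in $\sVect$, if and only if $\alpha_X(\R P^4)=\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Take $\cS^0=\cS_\cI$. The characters $\alpha_X$ and $\alpha^0$ agree on constant maps, so condition (1) of the theorem says that $\omega=1$. Compose $\cR_X$ with the graded equivalence, and then with the trivialization of $\SkFun_\cI$ from (H3). This gives the functor.

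On manifolds mapped to the base point we may take $a$ and $b$ to be identities. The restriction of $\Lambda$ to these factors through the groupoid of oriented surfaces and bordism classes of cobordisms. That groupoid is trivial, since $\Omega_2^{SO}=\Omega_3^{SO}=0$. So the functor restricts to the one in (H3). The last claim holds because $\Omega^X_2=H_2(X;\Z)$.

(2) The unoriented bordism group in dimension $4$ is $(\Z/2)^2$. It is generated by $\R P^4$ and $\C P^2$, and both have odd Euler characteristic. So $\alpha_X$ is $1$ or $(-1)^\chi$ exactly when it takes the same value on them.
\end{proof}

\begin{example}\label{ex:semion}
Let $\cA$ be the category of $SU(2)$ at level $1$. It has simple objects $\unit$ and $V$, of dimension $1$ and with twists $1$ and $i$. The automorphism of $\id_\cA$ acting by $-1$ on $V$ defines a background $X=K(\Z/2,2)$.

Give $\C P^2$ the non-trivial map to $X$ and its decomposition with three handles. In a trivialization of the 2-handle, the map of \cite[Sec.~4.2]{Hai} inserts the belt circle colored by a multiple of $\unit+V$. This circle is an unknot of framing $\pm1$ in the boundary of the 4-handle. Along it, the trivializations of the two handles differ by the non-trivial $\Z/2$-torsor, which changes the sign of the term $V$. Comparing with the constant map, we find
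\[\langle\omega,[\C P^2]\rangle=\frac{1\mp i}{1\pm i}=\mp i.\]
So the boundary theory of Theorem \ref{thm:WRT} is defined here on all $X$-cobordisms, but its anomaly is neither trivial nor that of the untwisted theory.
\end{example}

\end{document}
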